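\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\g{\mathfrak{g}}
\newcommand\f{\mathfrak{f}}

\begin{document}

\title[Sets of polynomial growth]{A short proof of the inverse theorem for sets of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tao showed that if a finite subset $A$ of a group obeys $|A^n| \leq n^d|A|$ for a single large $n$, then the elements of $A$ have size $O(1/n)$ relative to a bounded number of translates of a coset nilprogression in normal form. We give a short finitary proof of this theorem, with no symmetry assumption on $A$. The Breuillard--Green--Tao theorem is used once, as a black box and without its normal form conclusion. The rest of the argument is the pigeonhole principle, together with the fact that a shortest vector in a suitable nilpotent lattice is central.
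\end{abstract}

\maketitle

\section{Introduction}

Freiman's theorem \cite{freiman}, \cite{green-ruzsa} says that a finite subset of an abelian group with few sums is efficiently contained in a coset progression. This paper concerns a relative of that theorem in which the group $G$ is arbitrary, and the hypothesis is that a product set $A^n = \{a_1 \cdots a_n : a_i \in A\}$ is only polynomially larger than $A$. We begin with the objects that appear in the conclusion, following \cite{bgt} and \cite{tao}.

For $u_1,\dots,u_r \in G$ and real \emph{lengths} $N_1,\dots,N_r>0$, let $P = P(u_1,\dots,u_r;N_1,\dots,N_r)$ consist of the values of all words in the $u_i^{\pm 1}$ in which, for each $i$, the letters $u_i^{\pm 1}$ occur at most $N_i$ times in total. If the $u_i$ generate a nilpotent group of class $s$, then $P$ is a \emph{nilprogression} of rank\footnote{Rank zero is allowed, and gives $P=\{1\}$. A reader who prefers positive rank may use $P(1;1/2)$ instead. The generators and lengths are regarded as part of the data of $P$.} $r$ and class $s$. It is in \emph{$C$-normal form} if it has the following three properties, where $[g,h] := g^{-1}h^{-1}gh$.
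\begin{itemize}
\item[(i)] (Upper-triangular form) For $i<j$ and any signs,
$$ [u_i^{\pm 1},u_j^{\pm 1}] \in P\left(u_{j+1},\dots,u_r; \frac{CN_{j+1}}{N_iN_j},\dots,\frac{CN_r}{N_iN_j}\right).$$
\item[(ii)] (Local properness) Different integer tuples with $|n_i| \leq N_i/C$ give different products $u_1^{n_1}\cdots u_r^{n_r}$.
\item[(iii)] (Volume bound) The ratio of $|P|$ to $\prod_i (2\lfloor N_i\rfloor+1)$ lies between $1/C$ and $C$.
\end{itemize}
If $H$ is a finite subgroup of $G$ with normaliser $N(H)$, and $P$ is a nilprogression in $N(H)/H$, then the preimage of $P$ in $N(H)$ is called a \emph{coset nilprogression} and is written $HP$. Its rank, class and normal form are those of $P$.

Multiplying every length by $t>0$ gives the \emph{dilate} $HP^{(t)}$; the parentheses distinguish dilates from product sets. For $g \in G$ and a finite non-empty set $X \subset G$, put
$$ \|g\|_{HP} := \inf\{t>0 : g \in HP^{(t)}\}, \qquad
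\|g\|_{HP,X} := \min_{\sigma} \max_{x \in X} \|\sigma(x)^{-1} g x\|_{HP},$$
where $\sigma$ runs over the permutations of $X$ and $\inf \emptyset = +\infty$. Both quantities vanish at the identity, are unchanged when $g$ is inverted, and obey the triangle inequality. The following is the main result on sets in Tao's paper \cite[Theorem 1.7]{tao}.

\begin{theorem}[Inverse theorem for polynomial growth]\label{main}
For each $d>0$ there is a natural number $C_d$ such that the following holds for all $n$ that are large enough in terms of $d$. Let $A$ be a finite non-empty subset of a group $G$ with $|A^n| \leq n^d|A|$, and write $S := A \cup \{1\} \cup A^{-1}$. Then one can find a coset nilprogression $HP$ in $C_d$-normal form, of rank and class at most $C_d$, and a set $X \subset G$ with $1 \in X$ and $|X| \leq C_d$, for which
$$ HP \subset S^{C_d n} \qquad\text{and}\qquad \|g\|_{HP,X} \leq \frac{C_d}{n} \quad\text{for all } g \in S.$$
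\end{theorem}

This statement implies Gromov's theorem \cite{gromov} on groups of polynomial growth, so some deep input has to be expected. In \cite{tao}, and also here, that input is the structure theorem for approximate groups. Recall that a \emph{$K$-approximate group} is a set $B = B^{-1}$ containing $1$ such that $K$ left-translates of $B$ suffice to cover $B^2$. We need only the following part of \cite[Corollary 2.11]{bgt}.

\begin{theorem}[Breuillard--Green--Tao]\label{bgt-thm}
If $B$ is a finite $K$-approximate group, then $B^4$ contains a coset nilprogression $Q$ of rank and class $O_K(1)$ such that $B$ is covered by $O_K(1)$ left-translates of $Q$.
\end{theorem}

The proof of Theorem \ref{main} in \cite{tao} takes place in an ultraproduct, and adds three ingredients to the structure theorem. First, the arguments of \cite{bgt} are reopened in order to extract a stronger properness property from a simply connected Lie model. Second, the set $X$ is selected by a spanning tree construction, using a semi-metric that comes from an argument of Sanders \cite{sanders}. Third, since this only gives the result at some scale below $n$, the doubling estimates of Breuillard and Tointon \cite{bt} are invoked and the whole argument is run again.

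Tessera and Tointon later found a finitary route to properness. They showed in \cite[Theorem 1.8]{tt-proper} that a nilpotent progression is efficiently covered by translates of a proper coset progression in upper-triangular form, extending an abelian argument from \cite{bilu}. They went on to give a finitary account of Tao's theorem on the further growth of symmetric sets \cite{tt-scaling}, and a sharp description of balls of polynomial volume at all larger scales \cite{tt-balls}.

\subsection{New results}

We give a proof of Theorem \ref{main} that needs none of the three ingredients above, and does not rely on the later theory. It goes through the following statement, which makes no reference to growth.

\begin{theorem}[Escape from a nilprogression]\label{escape}
Let $r \geq 1$, and let $Q$ be any coset nilprogression of rank and class at most $r$. Then there is a coset nilprogression $HP \subset Q^{O_r(1)}$ in $O_r(1)$-normal form, of rank and class $O_r(1)$, such that
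$$ g, g^2, \dots, g^M \in Q \quad\Longrightarrow\quad \|g\|_{HP} \ll_r \frac1M$$
for every group element $g$ and every integer $M \geq 1$.
\end{theorem}

\begin{example}
One cannot simply take $HP=Q$, even if $Q$ is already in normal form. The progression $Q = P(1,10N;N,N)$ in $\Z$ is in $O(1)$-normal form, and so is $Q = P(1,2N+1;N,N)$. The latter is an interval containing $1,2,\dots,N^2$, yet $\|1\|_Q = 1/N$ for large $N$. In both cases the rank one progression $P(1;N^2)$ obeys the conclusion of the theorem.
\end{example}

Theorem \ref{main} is deduced from Theorem \ref{escape} in Section \ref{growth-sec}, using two observations. Since $Q$ is arbitrary in Theorem \ref{escape}, we may dilate the progression from Theorem \ref{bgt-thm} up to the scale $n$ \emph{before} asking for any normal form; this removes the second pass and the doubling estimates. Also, for short coset representatives $X$, each Schreier generator $\sigma(x)^{-1}ax$ is a quotient of two short \emph{positive} words in $A$, to which Theorem \ref{escape} applies separately; this removes the semi-metric and the spanning tree.

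Theorem \ref{escape} is proved from scratch in Sections \ref{lattice-sec} and \ref{escape-sec}. Its closest antecedent is \cite[Theorem 1.8]{tt-proper}, and the plan of lifting to a free nilpotent Lie group and then dividing out central relations is that of Tessera and Tointon. The economy here is that a single lemma about shortest vectors (Lemma \ref{shortest}) supplies both the properness and the normal form. The idea behind that lemma goes back to Bieberbach \cite{bieberbach}, and was used to construct bases in \cite{gromov-flat} and \cite[\S 9]{bgt}. Lemma \ref{ball} is a known estimate in the style of Guivarc'h \cite{guivarch} (compare \cite[Proposition C.1]{tointon}), which we reprove. The two pigeonhole arguments in Section \ref{growth-sec} are from the proof of Gromov's theorem in \cite{bgt}, and the idea of bounding $\|g\|_{HP}$ by following the powers of $g$ is already in \cite[\S 3]{tao}.

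Besides Theorem \ref{bgt-thm}, we quote only textbook facts (the Baker--Campbell--Hausdorff formula and Hall's basis theorem) and the elementary estimate \cite[Corollary 3.11]{tao-product}: for a finite non-empty set $B$ and $K \geq 2$,
\begin{equation}\label{tripling}
|B^3| \leq K|B| \ \Longrightarrow\ (B \cup \{1\} \cup B^{-1})^3 \text{ is a $K^{O(1)}$-approximate group}.
\end{equation}

\subsection{Notation}

We write $Y \ll Z$ or $Y = O(Z)$ if $|Y| \leq CZ$ for a constant $C$, with subscripts showing what $C$ may depend on. Square brackets always denote the group commutator, including inside a Lie algebra. The lower central series of a group $F$ is $F = \gamma_1(F) \supset \gamma_2(F) \supset \dots$. Rounding down the lengths of a progression, and deleting the generators whose length becomes zero, does not change the underlying set. So when only that set matters we may take the lengths to be positive integers.

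\section{Inverse theorem for polynomial growth of sets}\label{growth-sec}

Here we assume Theorem \ref{escape} and derive Theorem \ref{main}. Implied constants in this section depend on $d$. As $|A^j|$ is non-decreasing in $j$, we have $|(A \cup \{1\})^n| \leq (n+1)|A^n| \leq n^{d+2}|A|$. Adjoining $1$ to $A$ does not change $S$, so after increasing $d$ by $2$ we may assume that $1 \in A$.

We first locate a progression at some scale $m \leq n$. By \eqref{tripling} and Theorem \ref{bgt-thm}, there is a natural number $k = k(d)$ with the following property: whenever
\begin{equation}\label{scale}
|A^{3m}| \leq 3^{d+1}|A^m|,
\end{equation}
there is a coset nilprogression $Q_0 \subset S^{12m}$ of rank and class at most $k$, and a set $Y$ with $|Y| \leq k$, such that $A^m \subset YQ_0$. If \eqref{scale} failed for every $m$ in $[k^2,n]$, then by considering $m = k^2, 3k^2, 9k^2,\dots$ we would get $|A^n| > (n/3k^2)^{d+1}|A|$, which is false for $n \geq (3k^2)^{d+1}$. So we may fix $m \in [k^2,n]$ together with such $Q_0$ and $Y$. We take the lengths of $Q_0$ to be positive integers. We also discard those $y \in Y$ for which $yQ_0$ misses $A^m$, so that $Y \subset S^{13m}$.

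Let $\Gamma$ be the group generated by $Q_0$, and let $H_0$ be the finite subgroup attached to $Q_0$. Then $\Gamma/H_0$ is nilpotent of class at most $k$. Adjoin the images in $\Gamma/H_0$ of the elements of $Y \cap \Gamma$ to the generators of $Q_0$, each with length $1$. The result is a coset nilprogression $Q_1$ of rank at most $2k$ and class at most $k$, with
$$ A^m \cap \Gamma \subset (Y \cap \Gamma) Q_0 \subset Q_1 \subset S^{O(m)};$$
for the last inclusion, cut a word at its (at most $k$) new letters.

Next we pass to the scale $n$. Put $\ell := \lceil n/m \rceil$ and $Q := Q_1^{(\ell)}$. We have
$$ Q_1^{\ell} \subset Q \subset Q_1^{2k\ell+1}.$$
The first inclusion is clear. For the second, cut a word of $Q$ greedily into maximal blocks that are words of $Q_1$. Each block but the last uses up the whole allowance of some generator, and this can happen at most $\ell$ times for each generator. In particular $Q \subset S^{O(n)}$.

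Apply Theorem \ref{escape} to $Q$. This yields a coset nilprogression $HP \subset S^{O(n)}$ in $O(1)$-normal form, of rank and class $O(1)$. We claim that
\begin{equation}\label{loops}
\|g\|_{HP} \ll \frac1n \qquad\text{for all } g \in A^{k^2} \cap \Gamma.
\end{equation}
Indeed, with $b := \lfloor m/k^2 \rfloor \geq 1$, the elements $1,g,\dots,g^b$ lie in $A^m \cap \Gamma \subset Q_1$. Hence $g,g^2,\dots,g^{b\ell}$ lie in $Q$, and $b\ell \geq n/2k^2$.

It remains to choose $X$. The sets of cosets $\Omega_j := \{g\Gamma : g \in A^j\}$ are nested, with $|\Omega_0| = 1$ and $|\Omega_k| \leq |\Omega_m| \leq k$. Thus $\Omega_j = \Omega_{j+1}$ for some $j<k$, and left multiplication by any $a \in A$ then permutes $\Omega_j$. Let $X \subset A^{k-1}$ be a set of representatives for $\Omega_j$ containing $1$, so that $|X| \leq k$. For $a \in A$, define a permutation $\sigma_a$ of $X$ by $ax\Gamma = \sigma_a(x)\Gamma$.

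Fix $a \in A$ and $x \in X$, and write $y := \sigma_a(x)$. Being a product of elements of $A$, the element $y$ also permutes $\Omega_j$. This set contains the coset $\Gamma$, so $y^e \in \Gamma$ for some $1 \leq e \leq k$. In the factorisation
$$ y^{-1}ax = (y^e)^{-1} (y^{e-1}ax),$$
both $y^e$ and $y^{e-1}ax$ belong to $A^{k^2} \cap \Gamma$. From \eqref{loops} and the triangle inequality we get $\|\sigma_a(x)^{-1}ax\|_{HP} \ll 1/n$. Therefore $\|a\|_{HP,X} \ll 1/n$ for all $a \in A$, and the same bound holds for $a^{-1}$. This proves Theorem \ref{main}.

\begin{remark}
The growth hypothesis was used only to find $m$. So if $1 \in A$ and \eqref{scale} holds for one $m \geq k^2$, then the conclusion of Theorem \ref{main} holds for every $n \geq m$, with $X$ independent of $n$. The number $k$ is the only source of ineffectivity in the argument.
\end{remark}

\section{Shortest vectors in nilpotent lattices}\label{lattice-sec}

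Let $\g$ be a finite-dimensional real nilpotent Lie algebra. The Baker--Campbell--Hausdorff formula defines a polynomial group law $(x,y) \mapsto xy$ on $\g$. The identity is $0$, we have $y^j = jy$, and conjugation by $z$ is the linear map $e^{\operatorname{ad} z}$. Quotient maps by ideals are group homomorphisms, and $yz = y+z$ if $z$ is in the centre of $\g$.

Call a norm on $\g$ \emph{admissible} if
\begin{equation}\label{adm}
\|xy\| \leq \|x\|+\|y\|+\|x\|\|y\| \qquad\text{and}\qquad \|[x,y]\| \leq \|x\|\|y\|
\end{equation}
whenever $\|x\|,\|y\| \leq 1$. Such norms exist. Indeed, the polynomial maps $xy-x-y$ and $[x,y]$ vanish when $x=0$ or $y=0$, so for any given norm they are bounded on the unit ball by $C\|x\|\|y\|$ for some $C \geq 1$; now multiply the norm by $C$. The quotient of an admissible norm by an ideal is admissible, as one sees by choosing lifts of least norm. The first inequality in \eqref{adm} reads $1+\|xy\| \leq (1+\|x\|)(1+\|y\|)$. Since $e^\tau \leq 1+2\tau$ for $0 \leq \tau \leq 1/2$, induction on the number of factors gives
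\begin{equation}\label{product}
\|y_1 \cdots y_p\| \leq 2\sum_{i=1}^p \|y_i\| \qquad\text{whenever}\qquad \sum_{i=1}^p \|y_i\| \leq \frac12.
\end{equation}

Let $0<\delta<1$, and let $\g$ carry an admissible norm. By a \emph{$\delta$-lattice} we mean a subgroup $\Lambda$ of $\g$ that spans $\g$ linearly, has finitely many points in each ball, and is generated by elements of norm at most $\delta$.

\begin{lemma}[Dividing by a shortest vector]\label{shortest}
Let $\Lambda$ be a $\delta$-lattice in $\g$, and let $\Delta$ be a normal subgroup of $\Lambda$. Suppose that $z$ has least norm among the non-zero elements of $\Delta$, and that $\|z\| \leq 1$. Then $z$ is in the centre of $\g$. If bars denote images in $\g/\R z$, equipped with the quotient norm, then $\overline{\Lambda}$ is a $\delta$-lattice, and for each $y \in \Lambda$ there is an integer $j$ with
\begin{equation}\label{lift}
\|yz^j\| \leq \|\overline{y}\| + \tfrac12\|z\|.
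\end{equation}
\end{lemma}

\begin{proof}
If $x \in \Lambda$ has norm at most $\delta$, then $[z,x]$ lies in $\Delta$ and has norm at most $\delta\|z\|<\|z\|$, so it is trivial. Thus $e^{\operatorname{ad} z}$ fixes $\Lambda$ pointwise. Since $\Lambda$ spans $\g$ and $\operatorname{ad} z$ is nilpotent, we get $\operatorname{ad} z = 0$.

We have $\|\overline{y}\| = \|y+tz\|$ for some real $t$, and rounding $t$ to the nearest integer $j$ gives \eqref{lift}. By \eqref{lift}, the group $\overline{\Lambda}$ has finitely many points in each ball. The other two properties of a $\delta$-lattice are clearly inherited from $\Lambda$.
\end{proof}

We will use this lemma twice: now with $\Delta = \Lambda$, and in the next section with $\Delta$ the kernel of a homomorphism.

\begin{lemma}[Short basis]\label{basis}
Let $\Lambda$ be a $\delta$-lattice in a Lie algebra of dimension $D$. Then there are non-zero $e_1,\dots,e_D \in \Lambda$ of norm at most $2^D\delta$ such that each $y \in \Lambda$ is uniquely of the form $e_1^{n_1}\cdots e_D^{n_D}$ with $n_i \in \Z$. Moreover:
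\begin{itemize}
\item[(a)] if $y = [e_i^{\pm1},e_j^{\pm1}]$ with $i<j$, then $n_1 = \dots = n_j = 0$;
\item[(b)] if $\|y\| \leq 7^{-D}$, then $\sum_i |n_i| \|e_i\| \leq 7^D\|y\|$.
\end{itemize}
\end{lemma}

\begin{proof}
We induct on $D$, the case $D=0$ being empty. Let $z$ be a shortest non-zero element of $\Lambda$, so that $\|z\| \leq \delta$. By Lemma \ref{shortest} it is central, and by minimality $\Lambda \cap \R z = \Z z$. The induction hypothesis gives a basis $\overline{e}_1,\dots,\overline{e}_{D-1}$ of $\overline{\Lambda}$. By \eqref{lift} and the minimality of $z$, we can lift each $\overline{e}_i$ to $e_i \in \Lambda$ with
$$ \|e_i\| \leq \|\overline{e}_i\| + \tfrac12\|z\| \leq \|\overline{e}_i\| + \tfrac12\|e_i\|,$$
so that $\|e_i\| \leq 2\|\overline{e}_i\|$. Put $e_D := z$. Every $y \in \Lambda$ now has a unique expansion, whose first $D-1$ exponents are those of $\overline{y}$. This and the centrality of $e_D$ give (a).

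For (b), the induction hypothesis gives
$$ \tau := \sum_{i<D} |n_i|\|e_i\| \leq 2 \cdot 7^{D-1}\|y\| \leq \tfrac12.$$
By \eqref{product}, the element $w := e_1^{n_1} \cdots e_{D-1}^{n_{D-1}}$ has norm at most $2\tau$. Since $y = w + n_D e_D$, the full sum in (b) is at most $3\tau+\|y\| \leq 7^D\|y\|$.
\end{proof}

\begin{corollary}[Normal form]\label{normal}
Let $D \geq 1$ and $\delta := 20^{-D}$, and let $\Lambda$ be a $\delta$-lattice in a Lie algebra of dimension at most $D$. Let $\pi$ be a homomorphism from $\Lambda$ to a group, whose kernel has no non-zero element of norm at most $1$. Then there is a nilprogression
$$P \subset \{\pi(y) : y \in \Lambda,\ \|y\| \leq 1\}$$
in $O_D(1)$-normal form, of rank and class at most $D$, such that $\|\pi(y)\|_P \ll_D \|y\|$ for all $y \in \Lambda$ with $\|y\| \leq \delta$.
\end{corollary}

\begin{proof}
Take the $e_i$ from Lemma \ref{basis}, and put $N_i := \delta/\|e_i\|$. Let $\tilde P$ and $P = \pi(\tilde P)$ be the nilprogressions with these lengths on the generators $e_i$ and $\pi(e_i)$ respectively. By (b), the exponents of any $y \in \Lambda$ with $\|y\| \leq 7^{-D}$ obey
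\begin{equation}\label{coords}
|n_l| \leq \frac{7^D\|y\|}{\delta} N_l \qquad\text{for all } l.
\end{equation}
This gives the bound on $\|\pi(y)\|_P$.

By \eqref{product}, the elements of $\tilde P$ have norm at most $2D\delta \leq 7^{-D}$, which gives the stated inclusion. Likewise the elements of $\tilde P^{-1}\tilde P$ have norm at most $4D\delta \leq 1$, so $\pi$ is injective on $\tilde P$. Uniqueness of expansions now gives local properness, and also the lower bound $|P| \geq \prod_l (2\lfloor N_l\rfloor+1)$. The matching upper bound holds because, by \eqref{coords}, the elements of $\tilde P$ have exponents $n_l = O_D(N_l)$.

Finally, for $i<j$, the commutator $[e_i^{\pm1},e_j^{\pm1}]$ has norm at most
$$\|e_i\|\|e_j\| = \frac{\delta^2}{N_iN_j} \leq 4^D\delta^2 \leq 7^{-D}.$$
By (a) and \eqref{coords}, its exponents vanish for $l \leq j$ and obey $|n_l| \leq N_l/(N_iN_j)$ for $l>j$. Applying $\pi$ gives the upper-triangular form.
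\end{proof}

\section{Escape from a nilprogression}\label{escape-sec}

We turn to the proof of Theorem \ref{escape}, letting implied constants depend on $r$. Write $Q$ as the preimage of $P(v_1,\dots,v_r;N_1,\dots,N_r) \subset N(H_0)/H_0$, where $H_0$ is finite. We may take the $N_i$ to be positive integers, padding with trivial generators if necessary. Let $\Gamma$ be the group generated by $Q$, so that the $v_i$ generate $\Gamma/H_0$.

We start by lifting $Q$ to a lattice. Let $\f = V_1 \oplus \dots \oplus V_r$ be the free nilpotent real Lie algebra of class $r$ on generators $X_1,\dots,X_r$, graded by degree. Let $D$ be its dimension, put $\delta := 20^{-D}$, and fix an admissible norm on $\f$. All of this depends only on $r$. Let $x_i$ be the positive multiple of $X_i$ with
$$ \|x_i\| = \frac{\delta}{2rN_i},$$
let $\Lambda_0$ be the group generated by the $x_i$, and put $\tilde Q := P(x_1,\dots,x_r;N_1,\dots,N_r)$. By \eqref{product}, every element of $\tilde Q$ has norm at most $\delta$.

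Hall's basis theorem \cite{hall-basis}, \cite[Chapter 11]{hall} provides, for each $k \leq r$, a finite set $W_k$ of bracket expressions of length $k$ in $r$ letters (the basic commutators) with two properties. Read as Lie brackets of the $X_i$, they form a basis of $V_k$. Read as group commutators in $r$ generators of a group $F$, they generate $\gamma_k(F)/\gamma_{k+1}(F)$. For $w \in W_k$, let $c_w \in \Lambda_0$ be the corresponding group commutator of the $x_i$. By the Baker--Campbell--Hausdorff formula, $\gamma_k(\Lambda_0)$ lies in $V_k \oplus \dots \oplus V_r$; the projection $p_k$ to $V_k$ is a homomorphism on $\gamma_k(\Lambda_0)$ that vanishes on $\gamma_{k+1}(\Lambda_0)$; and $p_k(c_w)$ is the Lie bracket $w$ evaluated at the $x_i$.

It follows that $\Lambda_0$ spans $\f$. It also follows that $\Lambda_0$ is free nilpotent of class $r$ on the $x_i$. Indeed, a non-trivial element of the free nilpotent group lies in $\gamma_k \setminus \gamma_{k+1}$ for some $k \leq r$, so modulo $\gamma_{k+1}$ it is a product of powers of the $w \in W_k$ with exponents not all zero, and then $p_k$ does not vanish on its image in $\Lambda_0$. Hence $x_i \mapsto v_i$ extends to a surjective homomorphism $\pi_0 \colon \Lambda_0 \to \Gamma/H_0$, with $\pi_0(\tilde Q) = Q/H_0$.

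\begin{lemma}\label{ball}
For each $R>0$, every $y \in \Lambda_0$ with $\|y\| \leq R$ lies in $\tilde Q^{O_R(1)}$.
\end{lemma}

\begin{proof}
We prove this for $y \in \gamma_k(\Lambda_0)$, and for all $R$, by downward induction on $k$. The case $k=r+1$ is trivial. For $k \leq r$, write $y \equiv \prod_{w \in W_k} c_w^{m_w}$ modulo $\gamma_{k+1}(\Lambda_0)$, so that $p_k(y) = \sum_w m_w p_k(c_w)$.

Fix $w$, and let $i_1,\dots,i_k$ be its letters in order, with repetition. Then $p_k(c_w)$ is an element of our fixed basis of $V_k$, multiplied by a scalar that is $\gg 1/(N_{i_1}\cdots N_{i_k})$. Hence $|m_w| \ll_R N_{i_1} \cdots N_{i_k}$. Expanding in mixed radix,
$$ |m_w| = b\, N_{i_1}\cdots N_{i_k} + \sum_{j=1}^k b_j N_{i_1} \cdots N_{i_{j-1}}, \qquad 0 \leq b \ll_R 1,\quad 0 \leq b_j < N_{i_j},$$
we see that $m_w$ is a sum of $O_R(1)$ products $a_1 \cdots a_k$ of integers with $|a_j| \leq N_{i_j}$. Commutators of length $k$ are multilinear modulo $\gamma_{k+1}(\Lambda_0)$. So $c_w^{a_1\cdots a_k}$ is congruent to the commutator of shape $w$ with entries $x_{i_1}^{a_1},\dots,x_{i_k}^{a_k}$, which lies in $\tilde Q^{O(1)}$.

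We conclude that $y = qy'$ with $q \in \tilde Q^{O_R(1)}$ and $y' \in \gamma_{k+1}(\Lambda_0)$. As $\tilde Q$ lies in the unit ball and the group law of $\f$ is a fixed polynomial map, $y' = q^{-1}y$ has norm $O_R(1)$. The induction hypothesis applied to $y'$ finishes the proof.
\end{proof}

In particular $\Lambda_0$ has finitely many points in each ball, and so it is a $\delta$-lattice.

Now we remove the short relations. Suppose that we have a $\delta$-lattice $\Lambda_i$, a normal subgroup $H_i$ of $\Gamma$, and a surjective homomorphism $\pi_i \colon \Lambda_i \to \Gamma/H_i$, as we do for $i=0$. For $g \in \Gamma$ put
$$ \nu_i(g) := \min\{\|y\| : y \in \Lambda_i,\ \pi_i(y) = gH_i\}.$$
If $\ker \pi_i$ has no non-zero element of norm at most $1$, we stop. Otherwise we apply Lemma \ref{shortest} to a shortest non-zero element $z$ of $\ker\pi_i$, and define
$$ \Lambda_{i+1} := \overline{\Lambda_i}, \qquad H_{i+1}/H_i := \pi_i(\Lambda_i \cap \R z).$$
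The latter group is central in $\Gamma/H_i$, so $H_{i+1}$ is normal in $\Gamma$, and $\pi_i$ descends to a surjection $\pi_{i+1} \colon \Lambda_{i+1} \to \Gamma/H_{i+1}$. We have
\begin{equation}\label{step}
\nu_{i+1} \leq \nu_i \leq \nu_{i+1} + \tfrac12.
\end{equation}
The first inequality holds because quotient maps do not increase norms. For the second, suppose that $\pi_{i+1}(\overline{y}) = gH_{i+1}$ with $y \in \Lambda_i$. After multiplying $y$ by an element of $\Lambda_i \cap \R z$, we may assume that $\pi_i(y) = gH_i$. Then $\pi_i(yz^j) = gH_i$ for all $j$, and \eqref{lift} applies.

Each step lowers the dimension by one, so we stop after at most $D$ steps. Let $\Lambda, H, \pi, \nu$ be the final data. From \eqref{step} we have $\nu \leq \nu_0 \leq \nu + D/2$. Now $\nu_0 \leq \delta$ on $Q$, while Lemma \ref{ball} shows that every $g$ with $\nu_0(g) \leq 1+D/2$ lies in $Q^{O(1)}$. Hence
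\begin{equation}\label{sandwich}
Q \subset \{g \in \Gamma : \nu(g) \leq \delta\} \subset \{g \in \Gamma : \nu(g) \leq 1\} \subset Q^{O(1)}.
\end{equation}
Since $\nu$ vanishes on $H$, the group $H$ is finite. Corollary \ref{normal} applied to $\pi$ gives a nilprogression $P \subset \Gamma/H$ in $O(1)$-normal form, of rank and class at most $D$. We have $\nu \leq 1$ on its preimage $HP$, so $HP \subset Q^{O(1)}$ by \eqref{sandwich}.

Finally, suppose that $g,g^2,\dots,g^M \in Q$. By \eqref{sandwich} there are $y_1,\dots,y_M \in \Lambda$ of norm at most $\delta$ with $\pi(y_j) = g^jH$. For $j<M$, the element $y_jy_1y_{j+1}^{-1}$ lies in $\ker\pi$, and by \eqref{product} its norm is at most $6\delta \leq 1$. It is therefore trivial. Thus $y_M = y_1^M = My_1$, and so $\|y_1\| \leq \delta/M$. Corollary \ref{normal} now gives
$$ \|g\|_{HP} = \|\pi(y_1)\|_P \ll \frac1M.$$
This completes the proof of Theorem \ref{escape}, and with it the proof of Theorem \ref{main}.

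\end{document}
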